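\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\mT{\mathbb{T}} \def\fT{f(\mT)} \def\ve{\varepsilon} \def\pd{\partial}
\def\om{\omega} \def\Om{\Omega} \def\vth{\vartheta} \def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}} \def\ip#1#2{\langle #1,#2\rangle}
\def\cE{\mathcal{E}} \def\cR{\mathcal{R}} \def\cD{\mathcal{D}} \def\cV{\mathcal{V}}
\def\cK{\mathcal{K}} \def\cN{\mathcal{N}} \def\cP{\mathcal{P}} \def\cO{\mathcal{O}}
\def\sT{\mathsf{T}} \def\sR{\mathsf{R}} \def\sF{\mathsf{F}} \def\sB{\mathsf{B}}
\def\sZ{\mathsf{Z}} \def\prg#1{\par\medskip\noindent{\bf #1}}

\title{Five propagating degrees of freedom in $\fT$ gravity:\\
A well-posed and causal Cauchy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dirac's algorithm assigns five degrees of freedom to four-dimensional $\fT$ gravity, but it does not show that the corresponding data can be evolved. We prove that they can, on an explicit open set of data. On this set the full nonlinear vacuum equations have local smooth solutions, which are unique up to diffeomorphisms and depend continuously on the data. The three extra modes are waves confined to the level sets of $\mT$, and their speeds are the roots of a sextic which we give in closed form. When these speeds are below that of light, the evolution is causal. Exact solutions show that this happens for every nonlinear $f$, with the possible exception of $f=c_0+c_1\sqrt{|\mT|}$.
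\end{abstract}

\section{Introduction}

Teleparallel gravity describes the gravitational field by a tetrad, or equivalently by a metric together with a flat metric connection. One quadratic invariant of the torsion, the scalar $\mT$, gives a Lagrangian for general relativity (GR). Replacing it by a nonlinear function gives $\fT$ gravity, which is widely used in cosmology \cite{review}. The nonlinear theory is sensitive to the local orientation of the tetrad, so it can have more degrees of freedom (d.o.f.) than GR.

Their number has long been debated. Li et al.\ \cite{LMM} found five, and Ferraro and Guzm\'an \cite{FG} found three. Blagojevi\'c and Nester \cite{BN} obtained $N^*=5$ in their generic scenario, on the assumption that a differential equation for the last canonical multiplier can be solved. Equations of this kind raised doubts about the method itself \cite{DHZ}. Recently, Hu et al.\ \cite{Hu} showed that this particular equation is algebraic, and gave data for which it fixes the multiplier.

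A count of constraints, however, cannot tell the wave equation from the Laplace equation. It leaves open whether smooth data have a development, whether that development is unique, and how fast signals travel. The evidence on these questions has been discouraging: superluminal modes and nonunique evolution were reported in Refs.\ \cite{Ong}, and the extra modes do not propagate on the usual Minkowski and Friedmann backgrounds \cite{pert}. Our aim is to show that the five-d.o.f.\ sector nevertheless contains a nonempty open set of data for which the nonlinear Cauchy problem is well posed and causal. No symmetry or analyticity is assumed. We know of no earlier theorem of this kind for that sector.

In Section \ref{s2} we rewrite the field equations in a frame adapted to the level sets of $\mT$. Section \ref{s3} derives the characteristic polynomial, and Section \ref{s4} describes the Cauchy data. In Section \ref{s5} we extract a hyperbolic evolution system. In Section \ref{s6} we prove that it preserves the remaining equations, and state the main theorem. Section \ref{s7} shows that its hypotheses can be met, and Section \ref{s8} compares the results with earlier work. Two appendices contain the identities and the estimates.

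We use the signature $(-,+,+,+)$ and the frame indices $a,b,c,d=0,\dots,3$, $\;i,j,k,l=0,1,2$ and $p,q,r=1,2,3$. An orthonormal coframe is denoted by $e^a$ and its dual frame by $E_a$. Wedge signs are omitted. We set $\ve_{0123}=1$ and $\ve_{ijk}:=\ve_{ijk3}$, so that $\ve_{ijk}\ve^{ijl}=-2\delta^l_k$, while $\epsilon_{pqr}$ is the Euclidean symbol. The function $f$ is smooth, and we work on an interval where $f'f''\ne0$.

\section{From the tetrad to the level sets of $\mT$}\label{s2}

\subsection{Field equations}

Let $\om^{ab}$ be the Levi-Civita connection of the metric defined by the tetrad $\vth$, written in any orthonormal coframe $e^a$. Let $D$ be its exterior covariant derivative and $R^{ab}$ its curvature. The flat connection for which $\vth$ is parallel is $\om^{ab}+A^{ab}$, where $A^{ab}=A_c{}^{ab}e^c$ is the contortion. With $(AA)^{ab}:=A^a{}_cA^{cb}$,
\begin{equation}
R+DA+AA=0,\qquad \mT\,e^0e^1e^2e^3=-\tfrac12\ve_{abcd}(AA)^{ab}e^ce^d. \label{T}
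\end{equation}
As in \cite{BN}, we use the Lagrangian $\phi\mT-V(\phi)$, where $\phi=f'$ and $V=\mT f'-f$ on shell. Up to an exact form, it equals
\[
\tfrac12\ve_{abcd}\big(\phi R^{ab}-d\phi\,A^{ab}-\tfrac1{12}Ve^ae^b\big)e^ce^d .
\]
In the coframe $e=\vth$ we have $A=-\om$, and the variation of $\om$ contributes only an exact form. The field equations are therefore
\begin{equation}
\cE_d:=\ve_{abcd}\big(\phi R^{ab}-d\phi\,A^{ab}-\tfrac16Ve^ae^b\big)e^c=0,
\qquad \mT=V'(\phi). \label{FE}
\end{equation}
With $\phi_a:=E_a\phi$, the antisymmetric part of the first one reads
\begin{equation}
\phi_aA^c{}_{cb}-\phi_bA^c{}_{ca}+(A_{abc}-A_{bac})\phi^c=0 . \label{AS}
\end{equation}

\subsection{The adapted frame}

Suppose that $d\phi$ is spacelike. The level sets of $\phi$, which we call \emph{leaves}, are then timelike. We choose $e^3=Nd\phi$ and introduce the one-forms
\begin{equation}
K^j:=\om^{j3},\qquad M^j:=A^{j3},\qquad A^{jk}=:\ve^{jkl}C_l,\qquad B^j:=K^j+M^j .
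\end{equation}
For each of them we write $X^j=X_a{}^je^a$ and $\hat X:=X_je^j$. The leaf components $X_i{}^j$ form a $3\times3$ matrix $X$, which is symmetric exactly when $\hat X$ vanishes on the leaves. We shall often use the pairing
\begin{equation}
\ip XY:=\tr X\tr Y-\tr(XY),\qquad \ve_{jkl}X^jY^ke^l=\ip XY\,\eta\quad\text{on a leaf},
\label{pair}
\end{equation}
where $\eta:=e^0e^1e^2$. Next, we define $W^{ab}$ by $R^{ab}=\cR^{ab}$, where
\begin{equation}
\cR^{ab}:=W^{ab}+\frac V{6\phi}\,e^ae^b+\frac{d\phi}\phi\,A_\perp^{ab}. \label{W}
\end{equation}
The subscript $\perp$ keeps the components $(j3)$ and sets the components $(jk)$ to zero.

Equation \eqref{AS} says that $M$ and $C$ are symmetric. The matrix $K$ is symmetric because it is the extrinsic curvature of a leaf. From \eqref{T} and \eqref{FE} one finds
\begin{subequations}
\begin{align}
\cE_d&=\phi\,\ve_{abcd}W^{ab}e^c+2\delta^3_d\,d\phi\,\hat C, \label{EW}\\
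\mT\,\eta\,e^3&=\big(\ip MM-\ip CC\big)\,\eta\,e^3+2\hat C\hat M .
\end{align}
\end{subequations}
The last term vanishes when $M$ and $C$ are symmetric. Using also $R^a{}_be^b=0$, we conclude that the field equations are equivalent to
\begin{equation}
K_{[ij]}=M_{[ij]}=C_{[ij]}=0,\qquad W^a{}_be^b=0=\ve_{abcd}W^{ab}e^c,\qquad F_1=0,
\label{FE2}
\end{equation}
where $F_1$ is the first of the three scalars
\begin{equation}
\begin{aligned}
F_1&:=\ip MM-\ip CC-V',\\
F_2&:=\ip BB-\ip CC-\ip KK-V/\phi,\qquad F_3:=\ip BC .
\end{aligned}\label{F}
\end{equation}
In particular, $W$ has the algebraic symmetries of a Weyl tensor. It is not the Weyl tensor of the metric. We use it because its Bianchi identity has a source without derivatives.

\subsection{Off-shell identities}

Following Friedrich's treatment of GR \cite{Fr}, we now regard $e$, $\om$, $A$ and $W$ as independent fields, keeping only $e^3=Nd\phi$. For $W$ we use self-dual variables \cite{Pl}. Let $S_p$ be the constant self-dual bivectors with $S_p^{0q}=\delta_p^q$ and $S_p^{qr}=i\epsilon_{pqr}$. As matrices they obey $S_pS_q=\delta_{pq}-i\epsilon_{pqr}S_r$. We put
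\begin{equation}
W^{ab}=\operatorname{Re}W_+^{ab},\qquad
W_+^{ab}:=\tfrac12\psi^{pq}S_p^{ab}S_{q\,cd}\,e^ce^d, \label{psi}
\end{equation}
with an \emph{arbitrary} complex matrix $\psi^{pq}$. Up to constant factors, the three-forms $W^a{}_be^b$ and $\ve_{abcd}W^{ab}e^c$ are the real and imaginary parts of $W_+^a{}_be^b$. The Hodge dual of this form is proportional to
\begin{equation}
\alpha^{ab}:=\psi^{pq}(S_pS_q)^{ab}=\alpha_0\,g^{ab}+\alpha^pS_p^{ab}. \label{al}
\end{equation}
Thus $W$ is of Weyl type exactly when $\alpha=0$, that is, when $\psi$ is symmetric and traceless. Every tensor of Weyl type arises in this way.

The failure of the structure equations is measured by
\begin{equation}
\begin{aligned}
\sT&:=De,& \sR&:=d\om+\om\om-\cR,\\
\sF&:=DA+AA+\cR,\qquad& \sB&:=DW-\phi^{-1}d\phi\,J,
\end{aligned}\label{zero}
\end{equation}
where
\begin{equation}
J^{j3}:=-W^{j3}-A^j{}_kB^k,\qquad
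J^{jk}:=K^kM^j-K^jM^k-\tfrac16(V'-V/\phi)\,e^je^k . \label{J}
\end{equation}
We call the components of
\begin{equation}
\sT,\quad\sR,\quad\sF,\quad\sB,\quad\alpha,\quad K_{[ij]},\quad M_{[ij]},\quad C_{[ij]}
\label{defects}
\end{equation}
the \emph{defects}. The symbol $\simeq$ denotes equality up to a linear combination of undifferentiated defects with smooth coefficients. Appendix \ref{A} proves the identities
\begin{subequations}\label{id}
\begin{align}
&d\sT\simeq0,\qquad d\sR\simeq0,\qquad d\sF\simeq0,\qquad d\sB\simeq0, \label{id1}\\
&d\hat K\simeq0,\qquad d\hat B\simeq F_3\,\eta,\qquad d\hat C\simeq-\tfrac12F_2\,\eta
 \qquad\text{on each leaf}, \label{id2}\\
&d(W^a{}_be^b)\simeq-\delta^a_3F_3\frac{d\phi}\phi\,\eta,\qquad
 d(\ve_{abcd}W^{ab}e^c)\simeq\delta^3_d(F_1-F_2)\frac{d\phi}\phi\,\eta . \label{id3}
\end{align}
\end{subequations}

On a solution all defects vanish; for $\sB$, this is the Bianchi identity, see \eqref{DR}. Then \eqref{id2} gives $F_2=F_3=0$. Conversely, suppose that the defects and $F_1$ vanish. Then $\om$ is the Levi-Civita connection, $\om+A$ is flat, and \eqref{FE2} holds. Any local orthonormal coframe that is parallel for $\om+A$ is a solution.
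\begin{itemize}
\item Where $d\phi$ is spacelike, $\fT$ gravity is locally equivalent to the vanishing of the defects \eqref{defects} and of $F_1,F_2,F_3$.
\end{itemize}

\section{The characteristic polynomial}\label{s3}

Collect the nine one-forms $(K^j,M^j,C^j)$ into a column $\Om=\Om_ae^a$. Of the twelve algebraic relations between their leaf components, we select the nine relations $\Phi=0$, where
\begin{equation}
\Phi(\phi,\Om_i):=\big(K_{[01]},K_{[02]},M_{[01]},M_{[02]},C_{[01]},C_{[02]},F_1,F_2,F_3\big).
\end{equation}
Define the $9\times9$ matrices $L^i:=\pd\Phi/\pd\Om_i$, and put $L(k):=L^ik_i$ for a leaf covector $k$. The kernel of $L(k)$ consists of the variations $\delta X_{ij}=k_ix_j$, with one covector $x$ for each of $X=K,M,C$, that annihilate $\Phi$.

The first six conditions are $k_0x_1=k_1x_0$ and $k_0x_2=k_2x_0$. If $k_0=0$, at most three of them are independent, so the kernel has dimension at least three. If $k_0\ne0$, they give
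\[
(\delta K_{ij},\delta M_{ij},\delta C_{ij})=(z_1,z_2,z_3)\,k_ik_j .
\]
Since $\ip X{k\otimes k}=k^2\tr X-X^{ij}k_ik_j$, we introduce the quadratic forms
\begin{equation}
b:=\ip B{k\otimes k},\qquad m:=\ip M{k\otimes k},\qquad c:=\ip C{k\otimes k}.
\end{equation}
The last three conditions then become
\begin{equation}
\begin{pmatrix}\delta F_1/2\\ \delta F_2/2\\ -\delta F_3\end{pmatrix}
=\begin{pmatrix}0&m&-c\\ m&b&-c\\ -c&-c&-b\end{pmatrix}
\begin{pmatrix}z_1\\ z_2\\ z_3\end{pmatrix}=0 . \label{mat}
\end{equation}
The determinant of this matrix is the sextic
\begin{equation}
\boxed{\,Q(k)=b\,(m^2-c^2)+2\,m\,c^2\,}\,. \label{Q}
\end{equation}
The calculation does not assume that $K$, $M$ or $C$ is symmetric.
\begin{itemize}
\item {\bf Lemma.} If $k_0\ne0$, then $L(k)$ is singular if and only if $Q(k)=0$. If $k_0=0$, then $\dim\ker L(k)\ge3$.
\end{itemize}

To interpret $Q$, let the first derivatives of $\Om$ and $W$ in a solution jump across a hypersurface whose conormal $\theta$ has leaf part $k\ne0$. Since $d\Om$ is continuous, the jump of $E_a\Om_b$ has the form $\theta_a\theta_bx$. The algebraic relations lead again to \eqref{mat}, so $x\ne0$ requires $Q(k)=0$. Since $DW$ is continuous, the jump of the derivative of $W$ obeys the same condition as in GR, which allows two polarizations with $\theta$ null. Thus, besides the two gravitons, there can be three waves governed by $Q$. As $Q$ does not contain $\theta_3$, their rays lie in the leaves.

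\section{Cauchy data and multipliers}\label{s4}

\subsection{Constraints}

Cauchy data on a spacelike hypersurface $\Sigma$ consist of the pull-back of the tetrad (12 functions), the extrinsic curvature $\cK$ of $\Sigma$ (6 functions) and $\phi$. They determine the pull-backs of $\om$ and $A$. These are the phase-space variables of Ref.\ \cite{BN}, with the primary constraints solved and the lapse and shift omitted.

Assume that the pull-back of $d\phi$ does not vanish, and let $E_1,E_2$ be tangent to the surfaces $\phi=\text{const}$ in $\Sigma$. In the Lorentzian plane normal to these surfaces, the data define two covectors,
\begin{equation}
h_a:=A_{11a}+A_{22a},\qquad \ell_a:=A_{12a}-A_{21a}\qquad(a=0,3).
\end{equation}
For any choice of $E_0$ and $E_3$, the components $(03)$ and $(12)$ of \eqref{AS} are
\begin{equation}
\phi_0h_3-\phi_3h_0=0,\qquad \ell^a\phi_a=0 . \label{hphi}
\end{equation}
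If $h\ne0$, the first equation makes $d\phi$ proportional to $h$, which fixes the velocity of $\phi$. The second is then a condition on the data. We thus have five constraints,
\begin{equation}
\cE_d\big|_\Sigma=0,\qquad \chi:=h^a\ell_a=0 . \label{con}
\end{equation}
They correspond to the four Hamiltonian constraints and the secondary constraint (6.8) of Ref.\ \cite{BN}.

If $h$ is spacelike, we take $E_3=\pm h/|h|$. Then $h_0=-2C_{[12]}$ vanishes, and $\chi=0$ is equivalent to the vanishing of $\ell_3=2M_{[12]}$. The pull-back of $e^3$ is a nonzero multiple of $d\phi$, so $K_{[12]}=0$ as well.

The constraints \eqref{con} are independent. To see this, parametrize the tetrad data by the induced metric $\gamma$ and six Lorentz parameters. Use coordinates that are orthonormal at a point, with $\pd_1=E_1$ and $\pd_2=E_2$ there. If $\lambda$ is the parameter of rotations in the $(23)$ plane, $\chi$ contains $\pm h_3\pd_1\lambda$, and it can be solved for $\pd_1\lambda$. As in GR, the other four constraints can then be solved for $\pd_1^2\gamma_{22}$, $\pd_1\cK_{12}$, $\pd_1\cK_{13}$ and $\pd_1\cK_{22}$. By the Cauchy--Kovalevskaya theorem, the remaining 14 functions can be prescribed freely for local analytic data. Four of them reflect the choice of spacetime coordinates, which leaves $10=2\times5$.

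\subsection{Hyperbolic data}

Once $E_3$ is known along $\Sigma$, the data determine $\Om_1$ and $\Om_2$. They also determine $Q(e^0)$, because $\ip X{e^0\otimes e^0}=-(X_{11}+X_{22})$. By \eqref{pair}, $\Phi$ is affine in $\Om_0$, with coefficient $L^0$. When $Q(e^0)\ne0$, the Lemma shows that $\Phi=0$ has a unique solution
\begin{equation}
\Om_0=\Om_0(\phi,\Om_1,\Om_2), \label{Om0}
\end{equation}
which is rational in $\Om_1,\Om_2$. It contains the six Lorentz velocities $A_0{}^{ab}$, which are the multipliers of the canonical formalism. With \eqref{Om0}, the whole polynomial $Q$ is a function of the data.

We call the data \emph{hyperbolic} at a point $P\in\Sigma$ if, at $P$:
\begin{itemize}
\item[(h1)] the pull-back of $d\phi$ is nonzero, $h$ is spacelike, and $Q(e^0)\ne0$;
\item[(h2)] for each unit covector $\xi=\xi_1e^1+\xi_2e^2$, the equation $Q(ve^0+\xi)=0$ has six distinct, nonzero real roots $v$.
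\end{itemize}
We call them \emph{subluminal} if, in addition, all these roots satisfy $|v|<1$. Both conditions are open, and neither depends on the remaining choices of frame.

\section{Evolution equations}\label{s5}

\subsection{Gauge and reduced system}

Choose coordinates $(x^1,x^2,x^3=\phi)$ on $\Sigma$ near $P$, and obtain $E_1,E_2$ by orthonormalizing $\pd_1,\pd_2$. Given a solution, follow the geodesics of the leaf metrics that start along $E_0$. Let $t$ be their proper time, keep the $x^\mu$ ($\mu=1,2,3$) constant along them, and parallel transport the $E_j$ within the leaves. This puts the solution in the gauge
\begin{equation}
\phi=x^3,\qquad e^j=\delta^j_0\,dt+e^j{}_\mu dx^\mu,\qquad e^3=Ndx^3,\qquad \om_0{}^{jk}=0 .
\label{gauge}
\end{equation}
Here $E_0=\pd_t$, and none of the $E_i$ has a component along $\pd_3$.

We now impose \eqref{gauge} and \eqref{Om0} off shell, so that $\Phi=0$ identically. The unknowns are
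\begin{equation}
u=\big(e^j{}_\mu,\ N,\ \om_p{}^{jk};\ \ \psi^{pq};\ \ \Om_p\big).
\end{equation}
In $\sR$, $\sF$ and $\sB$, we expand all forms in the coframe and replace $de^a$ by $-\om^a{}_be^b$. This changes these quantities by wedge multiples of $\sT$. Since $d\sT\simeq0$, the identities \eqref{id} remain valid, and we keep the same names. The column $\sZ:=(\sR^{j3},\sF^{j3},-\frac12\ve^j{}_{kl}\sF^{kl})$ has the components
\[
\sZ_{ab}=E_a\Om_b-E_b\Om_a+\dots
\]
In this section, dots stand for smooth functions of $(\phi,u)$ containing no derivatives. With $\iota$ denoting contraction with $E_0$, we choose the evolution equations
\begin{equation}
\iota\sT^a=0,\qquad \iota\sR^{jk}=0,\qquad \iota\sB^{ab}=0,\qquad L^i\sZ_{ip}=0 . \label{ev}
\end{equation}

The leaf components of $\iota\sT^3$ are multiples of $K_{[01]}$ and $K_{[02]}$, which vanish identically. Hence $\iota\sT^3=0$ is a single equation for $N$. Differentiating $\Phi=0$ gives $L^iE_p\Om_i=-\delta^3_pN^{-1}\pd_\phi\Phi$, which removes the derivatives $E_p\Om_i$ from the last equation. Therefore \eqref{ev} is the determined system
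\begin{subequations}\label{red}
\begin{align}
\pd_t\big(e^j{}_\mu,N,\om_p{}^{jk}\big)&=\dots, \label{r1}\\
E_0\psi^p-i\operatorname{curl}\psi^p&=\dots, \label{r2}\\
L^iE_i\,\Om_p&=\dots\qquad(p=1,2,3). \label{r3}
\end{align}
\end{subequations}
Here $\psi^p$ is the $p$th row of $\psi$, and the curl is formed with $E_1,E_2,E_3$. The three blocks are coupled only through undifferentiated terms.

Block \eqref{r1} consists of ordinary differential equations. Block \eqref{r2} consists of three copies of Maxwell's equations, and it is symmetric hyperbolic as long as $dt$ is timelike. Block \eqref{r3} contains no $\pd_3$, so it is a system in $1+2$ dimensions on each leaf. Its symbol at the covector $v\,dt+\xi_1dx^1+\xi_2dx^2$ is $L(k)$, with $k_0=v$.

At $P$, the leaf part of $dt$ is $e^0$. For $\xi\ne0$, condition (h2) and the Lemma give six distinct nonzero real roots $v$, each with a null vector. They also give the root $v=0$, with at least three null vectors. These nine vectors are independent. Simple real roots remain simple and real under perturbation, and the Lemma holds off shell. Hence, on a small closed ball $\cV$ around the value of $(\phi,u)$ at $P$, the symbol of \eqref{r3} is diagonalizable, with real eigenvalues of constant multiplicity.

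The multiplicities would not be constant if \eqref{r3} were viewed as a system in $1+3$ dimensions, since all its speeds coincide in the direction $dx^3$. Appendix \ref{B} therefore estimates this block leaf by leaf. It shows that \eqref{red} has a unique local smooth solution.

\subsection{Initial values}

Hyperbolic data satisfying \eqref{con} determine $u(0)$. Indeed, the pull-backs of $e$, $\om$ and $A$ are known in the adapted frame, and their values on the transverse vector $E_0$ are given by \eqref{gauge} and \eqref{Om0}. The three self-dual two-forms in \eqref{psi} pull back to a basis of the complex two-forms on $\Sigma$. So there is exactly one $\psi$ for which the pull-back of $\sR$ vanishes.

Let $u$ solve \eqref{red} with these initial values. We check that all its defects vanish at $t=0$.

The antisymmetric parts of $K,M,C$ vanish by Section \ref{s4} and $\Phi=0$. The pull-backs of $\sT,\sR,\sF$ vanish by construction. That of $\sB$ then vanishes by \eqref{DR} and $D\sR=-D\cR$. The components containing the index $0$ vanish by \eqref{ev}. For $\sZ$ this takes one more step. Write $\sZ=dt\,\zeta$ with $\zeta_0=0$. The equations with $p=1,2$ give $L^0\zeta_p=0$, and the one with $p=3$ then gives $L^0\zeta_3=0$.

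Finally, the pull-back of $W^a{}_be^b$ vanishes by \eqref{DT}, and that of $\ve_{abcd}W^{ab}e^c$ vanishes by \eqref{EW} and \eqref{con}. Thus $\alpha^{ab}E_bt=0$. Contraction with the timelike covector $dt$ gives $\alpha_0=0$. A self-dual bivector that annihilates a timelike covector is zero, so $\alpha=0$.

\section{Preservation of the constraints}\label{s6}

We now show that the defects of a solution of \eqref{red} obey a closed system of the same type. They fall into four groups.

First, $\sT$, $\sR^{jk}$ and $\sB$ are annihilated by $\iota$. Their Lie derivatives along $\pd_t$ are therefore given by $\iota d$, and \eqref{id1} implies
\begin{subequations}\label{sub}
\begin{equation}
\pd_t\big(\sT,\sR^{jk},\sB\big)\simeq0 .
\end{equation}

Second, $\Phi=0$ gives $F_1=F_2=F_3=0$, and also $\hat X=2X_{[12]}e^1e^2$ on each leaf for $X=K,B,C$. So \eqref{id2} implies
\begin{equation}
\pd_t\big(K_{[12]},M_{[12]},C_{[12]}\big)\simeq0 .
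\end{equation}

Third, \eqref{id3} becomes $E_b\alpha^{ab}\simeq0$. By \eqref{al}, this is the symmetric hyperbolic system
\begin{equation}
E_0\alpha_0-\operatorname{div}\vec\alpha\simeq0,\qquad
E_0\vec\alpha-\operatorname{grad}\alpha_0-i\operatorname{curl}\vec\alpha\simeq0,
\end{equation}
whose characteristics are null.

Fourth, $d\sZ\simeq0$ gives $E_i\sZ_{pq}-E_p\sZ_{iq}+E_q\sZ_{ip}\simeq0$. Multiply this relation by $L^i$. Since $L^i\sZ_{iq}=0$, we have $L^iE_p\sZ_{iq}=-(E_pL^i)\sZ_{iq}\simeq0$, and likewise for the last term. Hence
\begin{equation}
L^iE_i\,\sZ_{pq}\simeq0 .
\end{equation}
\end{subequations}
The components $\sZ_{0p}$ are linear combinations of the $\sZ_{pq}$, by \eqref{ev}.

Equations \eqref{sub} form a linear homogeneous system for all the defects, and its blocks are of the three kinds found in \eqref{red}. Its initial values vanish near $P$. By Appendix \ref{B}, the defects vanish on a spacetime neighborhood $\cD$ of $P$. By Section \ref{s2}, $u$ defines a solution of $\fT$ gravity there. Its tetrad is obtained by extending the initial one with the flat connection $\om+A$.

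Conversely, consider any smooth solution with the given data. By \eqref{hphi}, its $d\phi$ is proportional to $h$ on $\Sigma$, and so is spacelike near $P$. It can be put in the gauge \eqref{gauge}, where it satisfies \eqref{Om0} and \eqref{red} with the same $u(0)$. It therefore agrees with the constructed solution near $P$.

If the data are subluminal, we can shrink $\cV$ so that $Q(k)\ne0$ for every timelike leaf covector $k$. The leaf part of a timelike spacetime covector is timelike. Thus no timelike covector is characteristic for any block of \eqref{red}. Together with the estimates and the support property of Appendix \ref{B}, this proves our main result.

\begin{itemize}
\item {\bf Theorem.} \emph{Let smooth Cauchy data for vacuum $\fT$ gravity satisfy the five constraints \eqref{con} and be hyperbolic at $P\in\Sigma$.}
\begin{itemize}
\item[(a)] \emph{There is a smooth solution on a spacetime neighborhood of $P$ that induces these data near $P$.}
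\item[(b)] \emph{The tetrads of any two such solutions are related near $P$ by a diffeomorphism that fixes $\Sigma$ pointwise.}
\item[(c)] \emph{There are a ball $U\subset\Sigma$ around $P$, a spacetime neighborhood $\cD$ of $P$, and a neighborhood $\cO$ of $u(0)$ in $H^4(U)$ with the following property. All smooth constrained data with initial values in $\cO$ have solutions on $\cD$. On the slices $\cD_t$, and for all integers $s\ge4$,}
\begin{align*}
\|u\|_{H^s(\cD_t)}&\le C_s\big(1+\|u(0)\|_{H^s(U)}\big),\\
\|u-\tilde u\|_{L^2(\cD_t)}&\le C\,\|u(0)-\tilde u(0)\|_{L^2(U)} .
\end{align*}
\emph{By interpolation, the solution depends continuously on the data in $C^\infty$.}
\item[(d)] \emph{If the data are subluminal at $P$, then $\cD$ and $\cO$ can be chosen so that the evolution is causal. Namely, let $\{t\ge0,\ \tau\le0\}$ be a compact region in $\cD$ on which $d\tau$ is timelike for one of two such solutions, with the time orientation of $dt$. If their initial values agree on its base, the solutions agree throughout the region.}
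\end{itemize}
\end{itemize}

\section{Exact solutions with subluminal data}\label{s7}

It remains to show that the hypotheses can be satisfied. Let $\sigma^j$ be invariant one-forms on $SU(2)$, with $d\sigma^0=\sigma^1\sigma^2$ and cyclically. Consider the Taub--NUT type coframe
\begin{equation}
e^0=a\,\sigma^0,\qquad e^1=\sigma^1/\beta,\qquad e^2=\sigma^2/\beta,\qquad e^3=dz,
\end{equation}
where $a$, $\beta$ and $\phi$ depend on $z$. We need it only locally. Take the flat connection whose independent nonzero components are
\[
(\om+A)^{12}=\sigma^0,\qquad(\om+A)^{13}=\sigma^1,\qquad(\om+A)^{23}=\sigma^2 .
\]
A dot now denotes $d/dz$. With $\nu:=a\beta^2/2$, $\kappa_0:=\dot a/a$ and $\kappa_1:=-\dot\beta/\beta$, one finds $\om^{01}=\nu e^2$, $\om^{02}=-\nu e^1$ and $\om^{12}=\sigma^0+\nu e^0$. Hence
\begin{equation}
K=\diag(\kappa_0,\kappa_1,\kappa_1),\qquad B=\diag(0,\beta,\beta),\qquad
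C=\diag(-\nu,\nu,\nu).
\end{equation}
We write $M=B-K=\diag(\mu_0,\mu_1,\mu_1)$.

The antisymmetric and off-diagonal field equations hold identically. The others are $F_1=0$, the $(33)$ equation $F_2=0$, and
\begin{equation}
\dot K=\diag(-2\nu^2,\ \beta^2+2\nu^2,\ \beta^2+2\nu^2)-(\tr K)K-\frac V{2\phi}
+\frac{\dot\phi}\phi M , \label{ode}
\end{equation}
where the first term is the Ricci tensor of a leaf. Together with $\dot\beta=-\kappa_1\beta$ and $\dot\nu=(\kappa_0-2\kappa_1)\nu$, this gives
\begin{equation}
\dot F_1=Y-\Big(V''+\frac{2\ip MM}\phi\Big)\dot\phi,\qquad
\dot F_2=-2(\tr K)F_2+\frac{\dot\phi}\phi(F_1-F_2). \label{Fdot}
\end{equation}
Here $Y$ is a smooth function of $(\beta,\nu,\kappa_0,\kappa_1,\phi)$. At $\nu=0$ and $F_2=0$, the parts of $\dot\mu_0$ and $\dot\mu_1$ without $\dot\phi$ are $\mu_0^2+\mu_1(\beta+\kappa_1)$ and $\kappa_1(\mu_0-\mu_1)$. Since $\ip MM=4\mu_0\mu_1+2\mu_1^2$, we obtain there
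\begin{equation}
Y=4\beta(\mu_0^2+\mu_1^2). \label{Y}
\end{equation}

Choose a value $\mT_0$ at which
\begin{equation}
V'+\frac V\phi=\frac{2\mT f'-f}{f'}\ne0,\qquad
V''+\frac{2V'}\phi=\frac{f'+2\mT f''}{f'f''}\ne0 . \label{fcond}
\end{equation}
The second numerator is the derivative of the first. So such a value exists unless $2\mT f'-f$ is constant, that is, unless $f=c_0+c_1\sqrt{|\mT|}$.

Fix $\mu_1$ with $2\mu_1^2>|\mT_0|$, and write $\mu_0=(2s_*-1)\mu_1$. At $z=0$, put $\phi=f'(\mT_0)$. The equations $F_1=F_2=0$ are solved there by
\begin{equation}
s_*=\frac14+\frac{\mT_0-2\nu^2}{8\mu_1^2},\qquad
\beta=\frac{V'+V/\phi-4\nu^2}{8\mu_1s_*} .
\end{equation}
As $\nu\to0$, $s_*$ tends to a point of $(0,\frac12)$ and $\beta$ tends to a nonzero limit. Take $\nu\ne0$ small. By \eqref{Y} and \eqref{fcond}, the condition $\dot F_1=0$ determines $\dot\phi$, and $\dot\phi\ne0$. This closes the system of ordinary differential equations. By \eqref{Fdot}, its local solution keeps $F_1=F_2=0$, so it is an exact solution of $\fT$ gravity.

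For $k=ve^0+\xi$ with $|\xi|=1$ and $s:=v^2$, we have
\[
b=-2\beta(s-\tfrac12),\qquad m=-2\mu_1(s-s_*),\qquad c=-2\nu s .
\]
Therefore
\begin{equation}
-\frac Q{8\beta}=\mu_1^2(s-\tfrac12)(s-s_*)^2
+\nu^2s^2\Big[\frac{2\mu_1}\beta(s-s_*)-(s-\tfrac12)\Big]. \label{cubic}
\end{equation}
For small $\nu\ne0$, this cubic has the signs $-,+,-,+$ at $s=0$, $s_*$, $\frac12(s_*+\frac12)$ and $1$. It thus has three simple roots in $(0,1)$. Take any spacelike hypersurface that is orthogonal to $E_0$ at a point $P$ with $z=0$. There $h=2\mu_1e^3$ is spacelike, so the induced data are subluminal at $P$.
\begin{itemize}
\item For every $f$ and every $\mT_0$ satisfying \eqref{fcond}, there are subluminal constrained data with $\mT=\mT_0$ at $P$. The Theorem applies to them, and to all nearby constrained data, with or without symmetry.
\end{itemize}

\section{Summary and discussion}\label{s8}

We have studied the Cauchy problem of four-dimensional vacuum $\fT$ gravity in the sector where the canonical count gives $N^*=5$. The results are the following.

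(r1) The three extra modes are governed by the sextic \eqref{Q}, and their rays lie in the level sets of $\mT$.

(r2) For hyperbolic data, the five constraints \eqref{con} are necessary and sufficient for the local existence of a smooth solution. The solution is unique up to diffeomorphisms and depends continuously on the data.

(r3) For subluminal data the evolution is causal. Such data form a nonempty open set for every nonlinear $f$ not of the form $c_0+c_1\sqrt{|\mT|}$.

We now relate these results to earlier work.

\prg{1.} Blagojevi\'c and Nester \cite{BN} listed three scenarios for data with a nonzero spatial gradient of $\phi$. In (s1) all multipliers are fixed, in (s2) further constraints appear, and in (s3) one local Lorentz symmetry survives. For hyperbolic data, part (a) of the Theorem excludes (s2), and part (b) excludes (s3). The Theorem also supplies what (s1) does not assert: the five pairs of data evolve into actual solutions, with estimates.

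\prg{2.} The closest result is that of Hu et al.\ \cite{Hu}. They proved, by the Jacobi identity, that the last multiplier equation is algebraic, and they obtained $N^*=5$ on a regular branch. Equation \eqref{Om0} is an explicit form of their conclusion. In our terms, fixing the multipliers requires only that the single number $Q(e^0)$ be nonzero. Our existence proof uses the whole polynomial $Q$ and the structure of \eqref{red} and \eqref{sub}.

\prg{3.} The nonunique evolution of flat Friedmann data discussed in \cite{Ong} does not conflict with the Theorem, since those data violate (h1). The concern of \cite{BN,Ong} that multipliers can diverge also remains valid, because \eqref{Om0} can become singular as $Q(e^0)\to0$. What we have shown is that nonuniqueness and acausality are not present throughout the five-d.o.f.\ sector.

\medskip
The result has definite limits. It is local, and it does not cover matter or dimensions above four. Hyperbolicity is a real restriction: for $\mT_0<0$, the family of Section \ref{s7} also contains solutions with $s_*<0$, for which \eqref{cubic} gives nonreal speeds. Finally, the matrix in \eqref{mat} is never definite. This suggests that one of the extra waves carries negative energy, but we have not proved it.

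\appendix
\section{Derivation of the identities \eqref{id}}\label{A}

Let $\bar D$ be the exterior covariant derivative of $\om^{jk}$. Using $A^j{}_lA^{lk}=C^jC^k$, the definitions \eqref{zero} give
\begin{equation}
\begin{aligned}
\sR^{j3}&=\bar DK^j-\cR^{j3},\qquad\qquad \sR^{j3}+\sF^{j3}=\bar DB^j+A^j{}_kB^k,\\
\sF^{jk}&=\ve^{jkl}\bar DC_l+C^jC^k-B^jB^k+K^jK^k+\cR^{jk}.
\end{aligned}\label{comp}
\end{equation}

\prg{Step 1.} We have
\[
(DA_\perp)^{j3}=\bar DM^j=\sF^{j3}-\cR^{j3}-A^j{}_kB^k,\qquad
(DA_\perp)^{jk}=K^kM^j-K^jM^k .
\]
Since $d\phi\,e^3=0$, differentiation of \eqref{W} yields
\begin{equation}
D\cR^{ab}=\sB^{ab}-\frac{d\phi}\phi\,\sF_\perp^{ab}
+\frac V{6\phi}\big(\sT^ae^b-e^a\sT^b\big). \label{DR}
\end{equation}
The Bianchi identities of $\om$ and of $\om+A$ are $D\sR=-D\cR$ and $D(\sR+\sF)=-[A,\sR+\sF]$. Hence $d\sR\simeq0$ and $d\sF\simeq0$. Next,
\begin{equation}
D\sT^a=\sR^a{}_be^b+W^a{}_be^b-\delta^a_3\,\frac{d\phi}\phi\,\hat M\simeq0 . \label{DT}
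\end{equation}
Finally, apply $D$ to \eqref{DR}. The left side becomes $[\sR+\cR,\cR]=[\sR,\cR]\simeq0$. Thus $d\sB\simeq0$, which completes \eqref{id1}.

\prg{Step 2.} On a leaf, $\bar De^j=\sT^j$, so $d\hat X\simeq(\bar DX_j)e^j$. Multiply the first two relations of \eqref{comp} by $e_j$ and the third by $\ve_{jkl}e^l$. Use \eqref{pair}, together with the leaf relations
\[
\cR_{j3}e^j\simeq0,\qquad A_{jk}B^ke^j=-F_3\,\eta,\qquad
\ve_{jkl}\cR^{jk}e^l\simeq(V/\phi)\,\eta .
\]
The result is \eqref{id2}.

\prg{Step 3.} We have $DW\simeq\phi^{-1}d\phi\,J$ and $De\simeq0$. So the left sides of \eqref{id3} are, up to defects, $\phi^{-1}d\phi$ times $J^a{}_be^b$ and $\ve_{abcd}J^{ab}e^c$. Only the leaf parts of these forms contribute. From \eqref{J}, on a leaf,
\begin{align*}
J^j{}_ke^k&=-M^j\hat K-K^j\hat M\simeq0,\\
J_{3j}e^j&=W_{j3}e^j-F_3\,\eta\simeq-F_3\,\eta,\\
\ve_{ijk}J^{j3}e^k&=-\ve_{ijk}W^{j3}e^k+C_i\hat B+B_i\hat C\simeq0,\\
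\ve_{jkl}J^{jk}e^l&=-\big(2\ip KM+V'-V/\phi\big)\eta=(F_1-F_2)\,\eta .
\end{align*}
This proves \eqref{id3}.

\section{Estimates for the block system}\label{B}

We use two standard facts about linear operators $\cP=\pd_t+a^\mu(w)\pd_\mu$ on $[0,T]$ times a torus, with $T\le1$. Here the matrices $a^\mu$ are smooth, and $w(t,x)$ is smooth with values in a compact set $\cV$. Assume that on $\cV$ either $\cP$ is Friedrichs symmetrizable, or $a^\mu\xi_\mu$ is diagonalizable for $\xi\ne0$, with real eigenvalues of constant multiplicity. Then the following hold \cite{BS,JMR}.
\begin{itemize}
\item[(b1)] The Cauchy problem with smooth data and source has a unique smooth solution $y$, and
\[
\|y(t)\|_{L^2}^2\le C\Big(\|y(0)\|_{L^2}^2+\int_0^t\|\cP y\|_{L^2}^2\,dt'\Big).
\]
The constant depends on $w$ only through a bound for its $C^1$ norm.
\item[(b2)] Call a compact region $\{0\le t\le T,\ \tau\le0\}$ a \emph{lens} if $d\tau$ lies everywhere on it in the component of the noncharacteristic covectors that contains $dt$. If $y=0$ on the base of a lens and $\cP y=0$ in the lens, then $y=0$ in the lens.
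\end{itemize}

\prg{Step 1.} Both facts extend to the block-diagonal principal parts of \eqref{red} and \eqref{sub}. For the leaf block, apply (b1) at each value of $x^3$ and integrate over $x^3$. Smoothness in $x^3$ follows by taking difference quotients. A region that is a lens for every block meets each leaf in a lens, which gives (b2).

Fact (b2) also holds for a coupled system $\cP y=Gy+g$, with $G$ a smooth matrix and $g=0$ in the lens. Indeed, by (b1), $y$ is the limit of the iterates $\cP y_{n+1}=Gy_n+g$ with $y_0=0$ and $y_{n+1}(0)=y(0)$. Each iterate vanishes in the lens. A solution defined only near the lens is first multiplied by a cutoff.

\prg{Step 2.} Choose $U$ so small that $(\phi,u(0))$ stays well inside $\cV$ on $U$. Extend $u(0)$, and the function $\phi$ in the coefficients, to a three-torus by interpolating to their values at $P$. The cutoff used for this equals one on a smaller ball $U'$ around $P$. Write the resulting system as $\cP_uu=\cN(u)$, and iterate:
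\[
\cP_{u_n}u_{n+1}=\cN(u_n),\qquad u_{n+1}(0)=u(0),\qquad u_0\equiv u(0).
\]
Suppose that $\|u_n\|_{H^4}\le\rho$ and $\|u_n-u(0)\|_{H^3}\le\delta$, with $\delta$ so small that the values stay in $\cV$. Since $H^3\subset C^1$, the spatial $C^1$ norm of $u_n$ is bounded independently of $\rho$. By the equation for $u_n$, so is $\pd_tu_n$. Thus the constant in (b1) does not depend on $\rho$.

Differentiate the equation up to four times in space, and apply (b1) and the Moser inequalities. This gives
\[
\|u_{n+1}(t)\|_{H^4}^2\le C\|u(0)\|_{H^4}^2+C(\rho)\int_0^t\big(1+\|u_{n+1}\|_{H^4}^2\big)dt' .
\]
Take $\rho^2>C\|u(0)\|_{H^4}^2+1$, and then take $T$ small. We get $\|u_{n+1}\|_{H^4}\le\rho$ and, from the equation, $\|u_{n+1}-u(0)\|_{H^3}\le TC(\rho)\le\delta$. So the induction closes, uniformly for initial values in a small $H^4$ neighborhood $\cO$.

With the $C^1$ norms now bounded, the same argument gives, for every $s\ge4$,
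\[
\|u_{n+1}(t)\|_{H^s}^2\le C_s\Big(\|u(0)\|_{H^s}^2
+\int_0^t\big(1+\|u_n\|_{H^s}^2+\|u_{n+1}\|_{H^s}^2\big)dt'\Big).
\]
By Gronwall's inequality, these norms are bounded uniformly in $n$ on the same interval. Applying (b1) to $u_{n+1}-u_n$ shows that the iterates converge in $L^2$. Their limit is a smooth solution, and it obeys the first estimate in part (c) of the Theorem.

\prg{Step 3.} The difference of two solutions satisfies a linear system $\cP_u(u-\tilde u)=G(u-\tilde u)$, where $G$ is bounded in terms of their $C^1$ norms. Then (b1) gives the second estimate in part (c), and Step 1 gives local uniqueness and part (d).

Center the spatial coordinates at $P$ and put $\tau=\Lambda t+|x|^2-r_0^2$. For $\Lambda$ large and $r_0$ small, this defines a lens with base in $U'$, for all blocks and all values in $\cV$. The modified system coincides with \eqref{red} there, so Step 1 applies to \eqref{sub}. The same arguments hold for $t\le0$. The interior of the union of the two lenses is the neighborhood $\cD$.

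\end{document}
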